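\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\TL}{TL}
\newcommand{\T}{\mathcal{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Categorified projectors at roots of unity]{Categorified Jones-Wenzl Projectors at Roots of Unity: Linkage and Kirby Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
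We prove a categorical linkage principle for the Cooper-Krushkal projectors. For $n>m$ of equal parity there is a non-contractible periodic complex absorbed by $P_n$ on one side and by $P_m$ on the other. The slope of its period is forced, and corresponds to the root of unity $q^{n+m+2}=1$. This complex intertwines the $n$-colored and $m$-colored invariants of every knot. As a consequence, the Kirby color of the Reshetikhin-Turaev construction has no categorification in Bar-Natan's category on a bounded number of strands, even if infinite complexes are allowed and the $q$-grading is collapsed. We also categorify the affine Weyl group symmetry of the colored Jones polynomial, and show that for even colors the generic part of colored homology does not depend on the knot.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov's homology theory \cite{Kh1} lifts the Jones polynomial at a generic value of $q$. Cooper and Krushkal \cite{CK} extended it to all colors by constructing chain complexes $P_n$ which lift the Jones-Wenzl projectors $p_n$; another construction is due to Rozansky \cite{Roz}. Their motivation was the theory of quantum invariants of $3$-manifolds. There one sets $q$ equal to a primitive $2N$th root of unity $\zeta$, and labels each component of a surgery link by the \emph{Kirby color}
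\[
\omega=\sum_{a=0}^{N-2}[a+1]\,p_a .
\]
The characteristic property of $\omega$ is the encirclement lemma \cite{Li}: a ring labeled by $\omega$ annihilates a strand of color $1,\ldots,N-2$ passing through it, while the ring by itself has a nonzero value.

Two questions arise from \cite{CK}. Do the complexes $P_n$ carry information about roots of unity? Can they be assembled into a lift of $\omega$? This paper shows that the answer to the first question is yes, and that for this very reason the answer to the second is no.

Roots of unity enter through periodicity. If a complex is unchanged by a shift of bidegree $(2-2N,2N)$, then its Euler characteristic is defined at $q=\zeta$. At this value of $q$, two colors $n$ and $m$ with
\[
n+m=2N-2
\]
are \emph{linked}: they are exchanged by a reflection in the affine Weyl group, and there is a homomorphism between the corresponding cell modules of the Temperley-Lieb algebra \cite{GL}. Among bounded above complexes, different projectors are orthogonal. Our main result, theorem \ref{main}, says that among periodic complexes they are not. There is a non-contractible periodic complex $B$ with
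\[
P_n\otimes B\;\simeq\; B\;\simeq\; B\otimes P_m ,
\]
and its period is necessarily proportional to $(2-2N,2N)$. We obtain $B$ by inverting one of Hogancamp's periodicity operators $u_N$ \cite{H2}. Theorem \ref{localized} describes the effect of this operation on every projector.

\medskip
\begin{center}
\begin{tabular}{ll}
\underline{Algebra} & \underline{Category}\\
$q^{2N}=1$ & complexes of period $(2-2N,2N)$\\
the residue of $p_n$ at $q=\zeta$ & $P_n$ with $u_N$ inverted\\
$n$ and $m$ are linked & $P_n\otimes B\simeq B\simeq B\otimes P_m$\\
$\widetilde J_n(\zeta)=\widetilde J_m(\zeta)$ & a spectral sequence\\
the encirclement lemma & no analogue
\end{tabular}
\end{center}
\medskip

The complex $B$ can be moved along any knotted strand, changing the color of the strand from $n$ to $m$. This has three consequences.

\begin{enumerate}
\item There is a spectral sequence from the reduced $n$-colored homology of a knot to its reduced $m$-colored homology, both tensored with a universal coefficient module (theorem \ref{symmetry}). It lifts the affine Weyl group symmetry of the colored Jones polynomial \cite{KM}.
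\item After $u_{j+1}$ is inverted, a link component of color $2j$ cannot be distinguished from a split unknot (theorem \ref{infinite}). In particular, the $2$-colored homology of any knot agrees with that of the unknot in all but finitely many bidegrees.
\item Let $\Omega$ be any complex on a fixed number of strands. If a ring labeled by $\Omega$ annihilates the color $n$, then it annihilates the color $n-2$ (theorem \ref{encircle}). So a ring which annihilates the color $2$ has zero homology. The same is true of a ring over which strands can slide, provided that $\Omega$ grows subexponentially (corollary \ref{slides}).
\end{enumerate}

We do not construct a homology theory for $3$-manifolds. Statement (3) shows instead that the direct approach to one is impossible. In general the obstruction cannot be seen in the Euler characteristic, since $\omega$ does exist at $q=\zeta$. Any lift of $\omega$ must either change the homotopy category or use unboundedly many strands. Both possibilities have been explored. Cooper and Krushkal \cite{CK2} obtain handle slide invariance at low levels after localizing the category. The theories of Qi, Robert, Sussan and Wagner \cite{QRSW} replace complexes by $p$-complexes. The Kirby color of Hogancamp, Rose and Wedrich \cite{HRW} is a colimit over cables of unbounded width.

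The main input from earlier work is Hogancamp's finite model of $P_n$, recalled in section \ref{projectors}. The use of the eigenvalues of the full twist follows \cite{Roz,EH}. The geometric picture of Gorsky, Negu\c{t} and Rasmussen \cite{GNR}, in which projectors are fixed points on a Hilbert scheme, suggested looking for objects which join two of them. Differentials which lower the color were predicted for HOMFLY homology by Gukov and Sto\v{s}i\'c \cite{GS}, and related spectral sequences for exterior colors were constructed by Wedrich \cite{W}. For the color $2$, the infinite part of the homology was studied by Cooper, Hogancamp and Krushkal \cite{CHK}, and statement (2) is close to the analysis of $2$-cables by Lewark and Zibrowius \cite{LZ}. For the unknot, the nilpotence statement in theorem \ref{infinite} agrees with the model conjectured in \cite{GOR}. That model is not used here.

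\section{The Bar-Natan Category and Periodic Complexes}\label{background}

This section fixes conventions and collects the homological algebra that we need. Throughout, $\kk$ is a field. We use the grading conventions of \cite{H2}, which are dual to those of \cite{CK}.

\subsection{Diagrams and cobordisms}
Let $\T(a,b)$ be Bar-Natan's additive category \cite{BN} of flat tangles with $a$ endpoints at the top and $b$ at the bottom. Its morphisms are $\kk$-linear combinations of dotted cobordisms, and two dots on the same sheet give zero. A cobordism has degree $(a+b)/2-\chi+2\cdot\#\{\text{dots}\}$. We write $X\otimes Y$ for $X$ stacked on top of $Y$, and $X\sqcup Y$ for $X$ placed beside $Y$. Circles are removed by delooping.

A \emph{diagram} is a flat tangle without circles. Its \emph{through-degree} is the number of arcs joining the top to the bottom. For diagrams $D,D'$, let $m_{DD'}\colon D\to D'$ be the cobordism which is a union of undotted disks. A basis of $\Hom(D,D')$ is obtained by placing at most one dot on each disk. The only basis elements of degree zero are the identity maps, and the others span a nilpotent ideal.

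Hence for each diagram $D$ there is an additive functor $\mu_D$ to graded vector spaces, the \emph{multiplicity of $D$}. It sends $D$ to $\kk$, and it sends all other diagrams and all morphisms of positive degree to zero. We write $\mu_1$ when $D$ is the identity diagram. If $D\in\T(n,m)$ has through-degree $m$, then
\begin{equation}\label{mult}
\mu_D(X\otimes Z)=\mu_D(X)\otimes\mu_1(Z),\qquad X\in\T(n,m),\quad Z\in\T(m,m).
\end{equation}

Shifts of the homological and quantum gradings are denoted by $t$ and $q$. A crossing with resolutions $D_0,D_1$ is assigned the complex
\[
t^{-1/2}q^{1/2}D_0\longrightarrow t^{1/2}q^{-1/2}D_1 .
\]
The fractional exponents amount to an overall formal shift. With this normalization, the complex of a diagram is a homotopy invariant of the framed unoriented tangle. A curl whose $0$-resolution contains a circle contributes the shift $t^{-1/2}q^{3/2}$.

\subsection{Complexes with coefficients}
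Let $S$ be a bigraded commutative $\kk$-algebra concentrated in even homological degrees. An \emph{$S$-complex} in $\T(a,b)$ is a finite direct sum of shifted diagrams, called its \emph{terms}, together with a differential of bidegree $(1,0)$ whose matrix entries lie in $S\otimes\Hom(D,D')$. Maps and homotopies of $S$-complexes also have coefficients in $S$. The functor $\mu_D$ takes an $S$-complex to a finitely generated free $S$-module with a differential.

\begin{definition}
Let $\pi\in\mathbb Z^2$ have nonzero even first coordinate. A \emph{periodic complex of period $\pi$} is a $\kk[u^{\pm1}]$-complex, where $\deg u=\pi$.
\end{definition}

Over $\kk$, a periodic complex is a doubly infinite complex which is invariant under the shift by $\pi$ and is finite in each homological degree. If $\pi=(2-2N,2N)$, then the sum over the terms defines its Euler characteristic at any $q$ with $q^{2N}=1$.

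We say that $X$ is \emph{killed by turnbacks from above} if $e_i\otimes X\simeq0$ for all the Temperley-Lieb generators $e_i$. Equivalently, $X$ becomes contractible when any two adjacent top endpoints are capped off. In this case $D\otimes X\simeq 0$ for every diagram $D\neq1$ in $\T(a,a)$. The condition from below is defined in the same way.

\subsection{Chain homotopy lemmas}
Call $S$ \emph{local} if it has a unique maximal homogeneous ideal, and write $\kappa$ for the quotient by this ideal. Every graded $\kappa$-module is free. The ring $\kk[u^{\pm1}]$ is local, with $\kappa=S$. An $S$-complex $X$ is \emph{minimal} if the differential of $\kappa\otimes_S\mu_D(X)$ vanishes for every $D$.

\begin{lemma}[Minimal Models]\label{minimal}
Let $S$ be local. Every $S$-complex $X$ is homotopy equivalent to a minimal one, obtained by deleting pairs of terms. The copies of $D$ in this minimal model form a basis of the homology of $\kappa\otimes_S\mu_D(X)$. In particular, $X$ and $\kappa\otimes_SX$ have minimal models with the same terms.
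\end{lemma}

\begin{proof}
If $X$ is not minimal, some entry of the differential is a unit times an identity map, plus a nilpotent morphism. This entry is invertible. It joins two different terms, because $S$ is even. Gaussian elimination \cite{BN2} deletes these two terms, and we repeat. The homology of $\kappa\otimes_S\mu_D(X)$ is a homotopy invariant, which gives the other statements.
\end{proof}

The \emph{through-degree} of a non-contractible $S$-complex is the largest through-degree of a term in its minimal model. We will also use the standard perturbation lemma.

\begin{lemma}[Perturbation]\label{perturb}
Let $X$ have differential $d+\delta$, where $d^2=0$. Suppose that $(X,d)$ deformation retracts to $(X',d')$, with inclusion $i$, projection $p$ and homotopy $h$, and that $h\delta$ is locally nilpotent. Then $(X,d+\delta)$ is homotopy equivalent to $X'$ with differential $d'+\sum_{k\geq0}\pm\, p\,\delta(h\delta)^k\,i$.
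\end{lemma}

\subsection{The projectors}\label{projectors}
The projector $P_n$ of \cite{CK} is a bounded above complex in $\T(n,n)$. It is killed by turnbacks from both sides, and it contains the identity diagram once, in bidegree $(0,0)$. Set
\[
R_n=\kk[u_2,\ldots,u_n],\qquad \deg u_k=(2-2k,\,2k).
\]

\begin{theorem}[Hogancamp \cite{H2}]\label{hog}
The projector $P_n$ is homotopy equivalent to $R_n\otimes K_n$ with differential $1\otimes d+\sum_k u_k\otimes\partial_k$. Here $K_n$ is bounded above, is homotopy equivalent to a bounded complex, and has Euler characteristic $\prod_{k=2}^n(1-q^{2k})\,p_n$.
\end{theorem}

The map $\partial_k$ has homological degree $2k-1\geq3$, and a homotopy has degree $-1$. Since $K_n$ is bounded above, lemma \ref{perturb} allows us to replace it by a bounded complex. The result is an $R_n$-complex $\bP_n$ whose underlying complex over $\kk$ is homotopy equivalent to $P_n$.

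Let $\fp_N\subset R_n$ be the ideal generated by the $u_k$ with $k\neq N$, and let $\kappa_N=\kk[u_N^{\pm1}]$. Inverting all homogeneous elements outside $\fp_N$ gives a local ring $(R_n)_{\fp_N}$ with quotient $\kappa_N$.

\section{Linking Complexes and Statement of the Main Theorem}\label{statement}

\begin{definition}
Let $n>m\geq0$ have the same parity. A periodic complex $B$ in $\T(n,m)$ is a \emph{linking complex} if
\begin{enumerate}
\item $B$ is not contractible, and
\item $B$ is killed by turnbacks from above and from below.
\end{enumerate}
\end{definition}

Condition (2) implies $P_n\otimes B\simeq B\simeq B\otimes P_m$, where total complexes are formed with direct sums. Indeed, $P_n$ consists of the identity and a bounded above complex of diagrams with turnbacks, and the latter are contracted by lemma \ref{perturb}. A bounded above complex $X$ in $\T(n,m)$ satisfying (2) is contractible, since $X\simeq P_n\otimes X$ and every diagram in $\T(n,m)$ has a turnback at the top. So periodicity is essential in the following theorem.

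\begin{theorem}[Linkage]\label{main}
Let $n>m\geq0$ have the same parity, and define $N$ by $n+m=2N-2$.
\begin{enumerate}
\item There is a linking complex in $\T(n,m)$ of period $(2-2N,2N)$. Its Euler characteristic at a primitive $2N$th root of unity is nonzero.
\item Every linking complex in $\T(n,m)$ has through-degree $m$, and its period is a rational multiple of $(2-2N,2N)$.
\end{enumerate}
\end{theorem}

The source of these complexes is the projector itself. For $2\leq N\leq n$, define the periodic complex
\[
Y_{n,N}=\kappa_N\otimes_{R_n}\bP_n .
\]
That is, we invert $u_N$ and set the other variables to zero.

\begin{theorem}[The Projector at a Root of Unity]\label{localized}
If $2N<n+2$, then $Y_{n,N}$ is contractible. If $2N\geq n+2$, then $Y_{n,N}$ is not contractible and has through-degree $2N-2-n$.
\end{theorem}

Both theorems are proved in section \ref{proof}, using only section \ref{background}. We first give examples and applications.

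\section{Explicit Formulae}

\subsection{The colors $2$ and $0$}
Let $c\in\T(2,0)$ be the cup and let $x$ denote a dot. The complex
\[
\cdots\longrightarrow q^4c\xrightarrow{\ x\ }q^2c\xrightarrow{\ x\ }c\longrightarrow\cdots
\]
is a linking complex with $N=2$. Capping it off gives multiplication by $x$ on $\kk[x]/(x^2)$, repeated infinitely often, which is exact.

\subsection{The colors $3$ and $1$}
Let $c_1,c_2$ be the two diagrams in $\T(3,1)$, where $c_i$ has a cup at the positions $i,i+1$. Let $s$ be the saddle between them, in either direction. Let $y$ be a dot on the cup minus a dot on the through arc. The saddle is connected, so $sy=ys=0$. The complex
\[
\cdots\longrightarrow q^6c_1\xrightarrow{\ s\ }q^5c_2\xrightarrow{\ y\ }q^3c_2\xrightarrow{\ s\ }q^2c_1\xrightarrow{\ y\ }c_1\longrightarrow\cdots
\]
has period $(-4,6)$. Capping off the first two endpoints turns $y\colon c_2\to c_2$ into zero. The complex then breaks into four-term pieces, each of which is contractible after delooping; these are the ``quadruples'' of \cite{CK}. The other cap is similar. So this is a linking complex with $N=3$.

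\section{Sliding and Colored Homology}

\subsection{Moving a complex along a strand}
Let $T$ be a diagram of a framed tangle with one open strand, running from the bottom to the top. Each closed component of $T$ may be replaced by a cable with a complex inserted in it. Let $Z_T(n)$ be the complex in $\T(n,n)$ obtained by replacing the open strand with $n$ parallel copies.

\begin{proposition}[Sliding]\label{sliding}
For any $S$-complex $X$ in $\T(a,b)$ there is a homotopy equivalence
\[
Z_T(a)\otimes X\;\simeq\;X\otimes Z_T(b).
\]
It is a composition of local equivalences, supported away from the complexes inserted in the closed components.
\end{proposition}

Naturality statements of this kind are well known; compare \cite{EH2}. We give a proof because Bar-Natan's theory is functorial only up to sign, and the signs could change $X$.

\begin{proof}
We first pass $X$ across a single strand. Let $\beta_a$ be the braid in which one extra strand crosses over $a$ strands; the case of an undercrossing is the same. Put
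\[
\Phi(X)=\beta_a\otimes(X\sqcup1)\otimes\beta_b^{-1}.
\]
For a diagram $D$, second Reidemeister moves retract $\Phi(D)$ onto $1\sqcup D$, which lies in homological degree zero. Apply lemma \ref{perturb}, taking $\delta$ to be the differential of $X$. The map $\delta$ preserves the homological degree within the complexes $\Phi(D)$, and $h$ lowers it. So $h\delta$ is nilpotent, and only the term $p\delta i$ survives. Thus $\Phi(X)$ is obtained, up to homotopy, by applying the functor $f\mapsto p\,\Phi(f)\,i$ to the entries of $\delta$.

By functoriality up to sign \cite{BN}, this functor takes $m_{DD'}$ to $\pm\,1\sqcup m_{DD'}$. It negates every dot, since the dots on the two sides of a crossing are homotopic to the negatives of each other. Hence
\[
\beta_a\otimes(X\sqcup1)\simeq(1\sqcup\sigma X)\otimes\beta_b ,
\]
where $\sigma$ is an automorphism of $\T(a,b)$ which fixes diagrams, multiplies each $m_{DD'}$ by a sign, and negates dots.

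Now move $X$ along the whole open strand. Each self-crossing is met twice, and each time $X$ passes $a$ or $b$ strands, with $a\equiv b \pmod 2$. Each closed component is met an even number of times. So $X$ passes an even number of strands, and
\[
Z_T(a)\otimes X\simeq\tau X\otimes Z_T(b),
\]
where the automorphism $\tau$ fixes dots and $\tau(m_{DD'})=\epsilon(D,D')\,m_{DD'}$ for some signs $\epsilon(D,D')$.

It remains to show that $\tau X\cong X$. The construction of $\tau$ works over $\mathbb Z[\alpha]$, with the relation $x^2=\alpha$ for dots. Over this ring the morphism spaces are free modules, and $m_{D'D''}\,m_{DD'}\neq0$. Indeed, each component of this cobordism has boundary, and a component of genus $g$ represents an iterated coproduct of $(2x)^g\neq0$. The composition is also a polynomial in the dots times $m_{DD''}$. Applying $\tau$ to it gives
\[
\epsilon(D,D'')=\epsilon(D,D')\,\epsilon(D',D'').
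\]
Fix a diagram $E$. Multiplication by $\epsilon(E,D)$ on each diagram $D$ is then a natural isomorphism from the identity functor to $\tau$.
\end{proof}

\begin{remark}
The proof uses only functors and retractions defined on individual diagrams. So it applies equally to a complex in $\T(a,b)\otimes_\kk\mathcal A$, for any additive category $\mathcal A$, with the second factor left in place.
\end{remark}

\subsection{The symmetry principle}
Suppose that the complexes $Z_T(n)$ are bounded, and define
\[
\rH_n(T)=H\big(\mu_1(Z_T(n))\big).
\]
If $T$ is a long knot, this is Khovanov's reduced colored homology \cite{Kh2}, up to grading conventions. It records the multiplicity of the identity in the Cooper-Krushkal invariant $Z_T(n)\otimes P_n$. Its Euler characteristic is the reduced colored Jones polynomial $\widetilde J_n$.

Let $B$ be a minimal linking complex in $\T(n,m)$, as in theorem \ref{main}(1). By theorem \ref{main}(2), it contains a diagram $D$ of through-degree $m$. Then $W=\mu_D(B)$ is a nonzero free $\kappa_N$-module of finite rank, with zero differential. It does not depend on $T$.

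\begin{theorem}\label{symmetry}
If $n>m\geq 0$ and $n+m=2N-2$, there is a spectral sequence of bigraded $\kappa_N$-modules
\[
\rH_n(T)\otimes W\ \Longrightarrow\ \rH_m(T)\otimes W .
\]
In particular, $\dim\rH_n(T)\geq\dim\rH_m(T)$.
\end{theorem}

\begin{proof}
Let $Z$ be the minimal model of $Z_T(n)$. By proposition \ref{sliding} and (\ref{mult}), the complex $\mu_D(Z\otimes B)$ has homology $W\otimes\rH_m(T)$. Filter it by the homological degree in $Z$. This filtration is finite. A term $E\neq1$ of $Z$ contributes nothing to the first page, because $E\otimes B\simeq0$. Each identity term contributes a copy of $W$, and these terms form a basis of $\rH_n(T)$.
\end{proof}

\subsection{The infinite part of colored homology}
Let $L$ be a framed colored link, and let $H(L)$ be its Cooper-Krushkal homology. We compute it by cabling $L$ and inserting one complex $\bP_n$, with its own variables, in each component. This makes $H(L)$ a finitely generated module over the tensor product of the rings $R_n$, as in \cite{H2}.

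\begin{theorem}\label{infinite}
Let $K$ be a component of $L$ of color $n\geq 2$, and consider the action of the corresponding ring $R_n$.
\begin{enumerate}
\item If $2k<n+2$, then $u_k$ acts nilpotently on $H(L)$.
\item If $n=2j$, there is an isomorphism of bigraded modules
\[
H(L)[u_{j+1}^{-1}]\;\cong\;H\big((L\smallsetminus K)\sqcup U\big)[u_{j+1}^{-1}],
\]
where $U$ is a split $0$-framed unknot of color $n$.
\item If $2N\geq n+2$ and $N\leq n$, then $H(U)[u_N^{-1}]\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The linear function $(h,q)\mapsto Nh+(N-1)q$ takes the value $2(N-k)$ on $\deg u_k$. It follows that
\begin{equation}\label{slope}
\text{a monomial of degree $\deg u_N^a$ equals $u_N^a$ or involves some $u_k$ with $k<N$.}
\end{equation}

(1) Let $\fq\subset R_n$ be a homogeneous prime with $H(L)_\fq\neq0$. Suppose that it does not contain all the variables, and let $N$ be the least index with $u_N\notin\fq$. By (\ref{slope}), $\fq\subset\fp_N$, so $H(L)_{\fp_N}\neq0$. Thus $(R_n)_{\fp_N}\otimes\bP_n$ is not contractible. By lemma \ref{minimal}, neither is $Y_{n,N}$, and theorem \ref{localized} gives $2N\geq n+2$. So every such $\fq$ contains the $u_k$ with $2k<n+2$. These variables therefore act nilpotently on each element of $H(L)$, and (1) follows from finite generation.

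(2) Let $N=j+1$. By theorem \ref{localized} and lemma \ref{minimal}, the minimal model $X$ of $(R_n)_{\fp_N}\otimes\bP_n$ has through-degree zero. The diagrams of through-degree zero span a full subcategory equivalent to $\T(n,0)\otimes_\kk\T(0,n)$. Cut $K$ open to obtain a tangle $T$, and slide the first factor of $X$ along the open strand. By proposition \ref{sliding} and the remark following it, $Z_T(n)\otimes X$ is homotopy equivalent to $X$ together with a split copy of $Z_T(0)$. Closing up, we obtain the required isomorphism after localization at $\fp_N$.

By (\ref{slope}) and part (1), a homogeneous element outside $\fp_N$ acts on either module as a nonzero multiple of $u_N^a$ plus a nilpotent operator. So localizing at $\fp_N$ is the same as inverting $u_N$.

(3) Up to a shift, $H(U)$ is the homology of $\End(P_n)$ \cite{H1,H2}. If it vanished after inverting $u_N$, a power of $u_N$ would be null-homotopic on $P_n$. Then every $\mu_D(\bP_n)[u_N^{-1}]$ would be acyclic, and so would its quotient $\mu_D(Y_{n,N})$ by the regular sequence formed by the other variables. This contradicts theorem \ref{localized}.
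\end{proof}

For a knot of color $2$ the homology is a finitely generated graded $\kk[u_2]$-module. Part (2) then says that it agrees with the homology of the unknot, computed in \cite{CK}, in all but finitely many bidegrees.

\section{Encirclement and Handle Slides}

In this section $\Omega$ is a complex in $\T(c,c)$, for any $c\geq0$, with finitely many terms in each homological degree. It may be unbounded in both directions, and its differential need not respect the $q$-grading. This includes bounded complexes, projectors in either grading convention, finite iterated cones of such complexes, and periodic complexes.

Let $O_\Omega(n)$ be the complex of $n$ vertical strands encircled by a $0$-framed ring, where the ring is cabled $c$ times and $\Omega$ is inserted in it. Thus $O_\Omega(0)$ is the complex of the unknot labeled by $\Omega$.

\begin{definition}
The complex $\Omega$ \emph{annihilates the color $n$} if $\mu_1(O_\Omega(n))$ is acyclic.
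\end{definition}

This holds if $O_\Omega(n)\otimes P_n\simeq0$, since $\mu_1(O_\Omega(n)\otimes P_n)=\mu_1(O_\Omega(n))$. The encirclement lemma would require $\Omega$ to annihilate the color $2$ as soon as $N\geq4$.

\begin{theorem}\label{encircle}
If $\Omega$ annihilates a color $n\geq2$, then it annihilates the color $n-2$. In particular, if $\Omega$ annihilates the color $2$, then the unknot labeled by $\Omega$ has zero homology.
\end{theorem}

\begin{proof}
Let $m=n-2$, and choose $B$, $D$ and $W$ as in theorem \ref{symmetry}. Regard $B$ as a doubly infinite complex over $\kk$, with chain groups $B^p$. For a complex $Z$ with finite chain groups $Z^s$, let $C(Z\otimes B)$ be the total complex of $\mu_D(Z^s\otimes B^p)$ in which sums may be infinite as $p\to-\infty$ but are finite as $p\to+\infty$. Define $C(B\otimes Z)$ in the same way.

Maps and homotopies which change $p$ by a bounded amount extend to these complexes. The equivalences in proposition \ref{sliding} have this property, because they are maps of periodic complexes which do not involve $\Omega$. Therefore
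\[
C(O_\Omega(n)\otimes B)\;\simeq\;C(B\otimes O_\Omega(m)).
\]

The left side is acyclic. To see this, write the acyclic complex $\mu_1(O_\Omega(n))$ as a direct sum of two-term contractible complexes. Apply Gaussian elimination to the corresponding pairs of identity terms, first to all pairs starting in even degrees and then to all pairs starting in odd degrees. This replaces $O_\Omega(n)$ by a complex $Z$ with no identity terms, by an equivalence which does not change $p$. Each $\mu_D(Z^s\otimes B)$ is acyclic, so it has a contracting homotopy $h$ lowering $p$ by one. If $\delta$ is the differential of $Z$, the series $h\sum_k(-\delta h)^k$ converges on $C(Z\otimes B)$ and is a contracting homotopy.

By (\ref{mult}), the right side is a completed tensor product of $W$ with $\mu_1(O_\Omega(m))$. Since $W$ is nonzero and has zero differential, it contains a shift of $\mu_1(O_\Omega(m))$ as a direct summand. So this complex is acyclic.
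\end{proof}

The theorem applies to a finite direct sum of complexes with different values of $c$, one summand at a time. Say that such a sum has \emph{subexponential growth} if the number of its terms in homological degrees between $-d$ and $d$ is $e^{o(d)}$. All the examples listed at the beginning of this section have polynomial growth.

\begin{corollary}\label{slides}
Let $\Omega$ be a finite direct sum of complexes as above, with subexponential growth. Suppose that sliding an uncolored closed component over a $0$-framed ring labeled by $\Omega$ never changes the complex of a tangle, up to homotopy and a grading shift. Then the unknot labeled by $\Omega$ has zero homology.
\end{corollary}

\begin{proof}
Start with two vertical strands encircled by the ring, together with a split uncolored unknot. Slide the unknot over the ring twice, the second time along a half-twisted band. It becomes the $(2,1)$-cable of a parallel copy of the ring.

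Let $G$ be the homology of $\mu_1(O_\Omega(2))$. Let $V$ be the homology of the multiplicity of the identity for two strands encircled by the $(2,1)$-cable alone. By hypothesis and (\ref{mult}),
\[
V\otimes G\;\cong\;\kk^2\otimes G
\]
up to a shift. An uncolored ring acts on $p_2$ by $\pm(q^3+q^{-3})$. Resolving the crossing of the cable shows that, up to a unit and $q\mapsto q^{-1}$, the Euler characteristic of $V$ is
\[
q(q^3+q^{-3})^2-(q+q^{-1})=q^7+q-q^{-1}+q^{-5}.
\]
Hence $\dim V\geq4$.

Let $g(d)$ be the dimension of $G$ in homological degrees between $-d$ and $d$. The isomorphism gives $4\,g(d)\leq2\,g(d+C)$ for some constant $C$. Since $g$ is subexponential, $G=0$. Now apply theorem \ref{encircle}.
\end{proof}

Thus a surgery formula of this kind, if it is invariant under handle slides of tangles, assigns the zero vector space to $S^1\times S^2$.

\section{Proof of the Main Theorem}\label{proof}

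There are two steps. The full twist restricts the possible periods and through-degrees, and a pole of $p_n$ shows that the remaining possibilities occur.

\subsection{The twist determines the period}
Let $\Theta_n$ be the complex of the $n$-cable of a single curl whose $0$-resolution contains a circle. As a framed tangle, this cable is the full twist braid with a curl on each strand. The braid has $n(n-1)$ crossings, and only one of its resolutions is the identity. So, after the curls are removed, $\Theta_n$ is a bounded complex with exactly one identity term. This term lies in bidegree
\[
\theta_n=n(n-1)\big(-\tfrac12,\tfrac12\big)+n\big(-\tfrac12,\tfrac32\big)=\Big(-\frac{n^2}{2},\ \frac{n^2}{2}+n\Big).
\]
We write $\theta_nX$ for $X$ shifted by $\theta_n$. Note that
\begin{equation}\label{difference}
\theta_n-\theta_d=\frac{n-d}{2}\,\big(-(n+d),\ n+d+2\big).
\end{equation}

\begin{proposition}\label{period}
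Let $X$ be a non-contractible periodic complex in $\T(n,b)$ which is killed by turnbacks from above and has through-degree $d<n$. Then its period $\pi$ is a rational multiple of $(-(n+d),\,n+d+2)$.
\end{proposition}

\begin{proof}
We may assume that $X$ is minimal. We simplify $\Theta_n\otimes X$ in two ways.

First, contract $E\otimes X$ for each term $E\neq1$ of $\Theta_n$. Lemma \ref{perturb} applies with $\delta$ the differential of the bounded complex $\Theta_n$, and gives
\[
\Theta_n\otimes X\simeq\theta_nX .
\]

Second, consider a term $D$ of $X$ of through-degree $e$. Write $D=D'\otimes D''$ with $D'\in\T(n,e)$ and $D''\in\T(e,b)$. Sliding the cups of $D'$ through the curl gives
\[
\Theta_n\otimes D\simeq D'\otimes\Theta_e\otimes D''.
\]
So the minimal model of $\Theta_n\otimes D$ consists of $\theta_eD$ and terms of through-degree less than $e$. Apply lemma \ref{perturb} with $\delta$ the differential of $X$. The operator $h\delta$ is nilpotent, because it lowers the homological degree in $\Theta_n$. We obtain $\Theta_n\otimes X\simeq X'$, where the terms of $X'$ of through-degree $d$ are those of $X$, shifted by $\theta_d$.

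The minimal model of $X'$ is obtained by deleting pairs of terms, and it has the same terms as $\theta_nX$. These two complexes have equally many terms of through-degree $d$, so none of those is deleted. Let $M$ be the nonempty finite multiset of bidegrees of the terms of through-degree $d$ in $X$, taken modulo $\mathbb Z\pi$. We have shown that $M+\theta_n=M+\theta_d$. Summing over $M$ gives $|M|(\theta_n-\theta_d)\in\mathbb Z\pi$, and the claim follows from (\ref{difference}).
\end{proof}

\subsection{Inverting $u_N$}

\begin{proof}[Proof of theorem \ref{localized}]
A free $R_n$-module with differential which is acyclic after inverting $u_N$ stays acyclic after tensoring with $\kappa_N$, since the other variables form a regular sequence. We apply this observation twice.

Each $\mu_D(e_i\otimes\bP_n)$ is acyclic, because $P_n$ is killed by turnbacks. So $e_i\otimes Y_{n,N}\simeq0$ by lemma \ref{minimal}. Next, $\mu_1(\bP_n)$ has one-dimensional homology, which is annihilated by $u_N$. So the minimal model of $Y_{n,N}$ has no identity term.

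Suppose that $Y_{n,N}$ is not contractible, and let $d<n$ be its through-degree. By proposition \ref{period}, the vectors $(2-2N,2N)$ and $(-(n+d),n+d+2)$ are proportional. The coordinates of each add up to $2$, so they are equal. Hence $d=2N-2-n$. In particular $2N\geq n+2$.

Conversely, suppose that $2N\geq n+2$, and let $\zeta$ be a primitive $2N$th root of unity. Closing off the last $n-N+1$ strands of $p_n$ gives
\[
\frac{[n+1]}{[N]}\;p_{N-1}.
\]
Since $N<n+1<2N$, the numerator is nonzero at $\zeta$, while the denominator vanishes there. So some coefficient of $p_n$ has a pole at $\zeta$. The product $\prod_{k=2}^n(1-q^{2k})$ has a simple zero at $\zeta$, coming from $k=N$. By theorem \ref{hog}, the Euler characteristic of $Y_{n,N}$ is the value at $\zeta$ of the Laurent polynomial $\prod_{k=2}^n(1-q^{2k})\,p_n$. This value is nonzero, so $Y_{n,N}$ is not contractible.
\end{proof}

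\subsection{Construction of the linking complex}

\begin{proof}[Proof of theorem \ref{main}]
(1) Let $r=n+m=2N-2$, and let $Y$ be the minimal model of $Y_{r,N}$. By theorem \ref{localized} and its proof, $Y$ has through-degree zero, is killed by turnbacks from above, and has nonzero Euler characteristic at $\zeta$. Regard it as a complex in $\T(r,0)\otimes_\kk\T(0,r)$.

For a diagram $b\in\T(0,r)$, let $Y_b$ be the periodic complex in $\T(r,0)$ obtained by applying $\mu_b$ to the second factor. This operation commutes with $e_i\otimes-$, so $Y_b$ is killed by turnbacks. The Euler characteristics satisfy
\[
\chi(Y)=\sum_b\chi(Y_b)\otimes b ,
\]
so $\chi(Y_b)\neq0$ at $\zeta$ for some $b$.

Bend the last $m$ endpoints of this $Y_b$ down to the bottom, and call the resulting complex in $\T(n,m)$ $B$. A cap on two adjacent top endpoints of $B$, or on two adjacent bottom endpoints, is a cap on two adjacent endpoints of $Y_b$. So $B$ is killed by turnbacks from both sides. Its Euler characteristic is nonzero, so it is not contractible.

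(2) Let $B$ be a linking complex of period $\pi$ and through-degree $d\leq m<n$. By proposition \ref{period}, $\pi$ is proportional to $(-(n+d),n+d+2)$. If $d<m$, the same proposition applied to $B$ turned upside down shows that $\pi$ is also proportional to $(-(m+d),m+d+2)$. These two vectors are linearly independent, which is a contradiction. So $d=m$, and $\pi$ is proportional to
\[
(-(n+m),\,n+m+2)=(2-2N,\,2N). \qedhere
\]
\end{proof}

\begin{thebibliography}{QRSW}

\bibitem[BN1]{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005), 1443--1499.

\bibitem[BN2]{BN2} D. Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications 16 (2007), 243--255.

\bibitem[CHK]{CHK} B. Cooper, M. Hogancamp and V. Krushkal, \emph{SO(3) homology of graphs and links}, arXiv:1012.3672.

\bibitem[CK1]{CK} B. Cooper and V. Krushkal, \emph{Categorification of the Jones-Wenzl projectors}, Quantum Topol. 3 (2012), 139--180; arXiv:1005.5117.

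\bibitem[CK2]{CK2} B. Cooper and V. Krushkal, \emph{Handle slides and localizations of categories}, Int. Math. Res. Not. (2013).

\bibitem[EH1]{EH} B. Elias and M. Hogancamp, \emph{Categorical diagonalization}, arXiv:1707.04349.

\bibitem[EH2]{EH2} B. Elias and M. Hogancamp, \emph{Drinfeld centralizers and Rouquier complexes}, preprint (2024).

\bibitem[GL]{GL} J. J. Graham and G. I. Lehrer, \emph{The representation theory of affine Temperley-Lieb algebras}, Enseign. Math. 44 (1998), 173--218.

\bibitem[GNR]{GNR} E. Gorsky, A. Negu\c{t} and J. Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov-Rozansky homology}, Adv. Math. 378 (2021).

\bibitem[GOR]{GOR} E. Gorsky, A. Oblomkov and J. Rasmussen, \emph{On stable Khovanov homology of torus knots}, Exp. Math. 22 (2013), 265--281.

\bibitem[GS]{GS} S. Gukov and M. Sto\v{s}i\'c, \emph{Homological algebra of knots and BPS states}, arXiv:1112.0030.

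\bibitem[H1]{H1} M. Hogancamp, \emph{Morphisms between categorified spin networks}, arXiv:1209.2732.

\bibitem[H2]{H2} M. Hogancamp, \emph{A polynomial action on colored $\mathfrak{sl}_2$ link homology}, Quantum Topol. 10 (2019), 1--75; arXiv:1405.2574.

\bibitem[HRW]{HRW} M. Hogancamp, D. E. V. Rose and P. Wedrich, \emph{A Kirby color for Khovanov homology}, arXiv:2210.05640.

\bibitem[Kh1]{Kh1} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000), 359--426.

\bibitem[Kh2]{Kh2} M. Khovanov, \emph{Categorifications of the colored Jones polynomial}, J. Knot Theory Ramifications 14 (2005), 111--130.

\bibitem[KM]{KM} R. Kirby and P. Melvin, \emph{The 3-manifold invariants of Witten and Reshetikhin-Turaev for $\mathrm{sl}(2,\mathbb C)$}, Invent. Math. 105 (1991), 473--545.

\bibitem[Li]{Li} W. B. R. Lickorish, \emph{The skein method for three-manifold invariants}, J. Knot Theory Ramifications 2 (1993), 171--194.

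\bibitem[LZ]{LZ} L. Lewark and C. Zibrowius, \emph{Rasmussen invariants of Whitehead doubles and other satellites}, J. Reine Angew. Math. (2024).

\bibitem[QRSW]{QRSW} Y. Qi, L.-H. Robert, J. Sussan and E. Wagner, \emph{A categorification of the colored Jones polynomial at a root of unity}, arXiv:2111.13195.

\bibitem[Ro]{Roz} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones-Wenzl projector}, Fund. Math. 225 (2014), 305--326.

\bibitem[W]{W} P. Wedrich, \emph{Exponential growth of colored HOMFLY-PT homology}, Adv. Math. 353 (2019), 471--525.

\end{thebibliography}

\end{document}
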